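# Gravitational transition form factors of $N(1535)\to N$ from chiral and conformal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive light-cone sum rules for the $N(1535)\to N$ form factors of the total, quark plus gluon, energy-momentum tensor. Earlier sum rules for this transition are of leading order and cover only the quark part. We obtain the largest term, fixed by the coupling of the resonance to the interpolating current, at next-to-leading order in $\alpha_s$, in closed form and with its exact mass dependence. The shape-dependent terms and the separate $u$- and $d$-quark form factors are obtained at leading order. Chiral symmetry removes three of the six distribution-amplitude parameters from the flavor-singlet sum rules at every order in $\alpha_s$. To our accuracy, Ward identities reduce the six form factors to two. One combination of these two is almost independent of the shape parameters.

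## I. Introduction

Gravitational form factors (GFFs) parametrize the matrix elements of the energy-momentum tensor (EMT). They describe how quarks and gluons carry momentum, spin and stress inside a hadron [1]. Transition GFFs extend this description to resonances.

The transition from $N^*\equiv N(1535)$ to the nucleon was first studied with light-cone sum rules (LCSR) by Özdem and Azizi [2]. They used four form factors and found a strong dependence on the shape of the $N^*$ distribution amplitudes (DAs). Polyakov and Tandogan showed that six form factors are needed [3] (see also [4]), and all six were then calculated in Ref. [5]. Both calculations are of leading order (LO), treat the $u+d$ quark EMT, and omit the gluon EMT.

For the nucleon, LO LCSRs for the light-cone component of the EMT were given by Anikin [6]. Next-to-leading-order (NLO) corrections to three-point sum rules were recently computed by numerical integration [7]. For the $N^*$, NLO LCSRs are known for the electromagnetic current [8].

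In this study we obtain the following results, which to our knowledge are new.

1. The term of the sum rule that is independent of the DA shape is calculated at NLO, including the gluon EMT.
2. The parameters $f_{N^*}$, $\varphi_{11}$ and $\eta_{11}$ are shown to drop out of the flavor-singlet sum rules to all orders. Of the twist-three DA, only the product $f_{N^*}\varphi_{10}$ remains.
3. All six form factors are given in closed form for each flavor at LO. Three vanish, and a fourth is fixed by the other two.

The NLO calculation uses conformal symmetry in place of loop integrals, an idea developed for two-photon processes [9–11]. It works here because the three-point function of a conformal spinor with the EMT has no free coefficient [12]. We evaluate that function with the five-dimensional vertex of Ref. [13]. At LO we use on-shell quarks, as in Ref. [14], with the phase-space variables of Ref. [15].

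Section II derives the sum rules, Section III evaluates them, and Section IV summarizes the results and their limits. The appendixes contain the DAs and the LO integrals.

## II. Formalism

We consider the correlation function

$$
\Pi^{\mu\nu}_a(p,q)=i\int d^4x\,e^{-iqx}\langle0|\mathcal T[J_N(0)T_a^{\mu\nu}(x)]|N^*(p)\rangle , \tag{1}
$$

where $a$ labels a quark flavor or the gluon. Quantities without a label refer to the total EMT. The quarks are massless, and the $N^*$ is treated as a narrow state.

By parity it suffices to use the right-handed part of the proton current. For the general current of Ref. [2] this part is proportional to

$$
\epsilon^{abc}\left[(1-t)\,(u_L^{aT}Cd_L^b)+(1+t)\,(u_R^{aT}Cd_R^b)\right]u_R^c . \tag{2}
$$

Unless stated otherwise we take the Ioffe current [16], $t=-1$.

We write $m=m_N$, $m_*=m_{N^*}$, $\Sigma=m_*+m$, $\delta=m_*-m$, $p'=p+q$, $P=(p+p')/2$ and $Q^2=-q^2$. The frame has $p^+=p^0+p^3=1$, $p_\perp=0$ and $q^+=0$. Transverse momenta are written as complex numbers, such as $\mathsf q=q^1-iq^2$.

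### A. Hadronic representation of the correlation function

Let a hat denote projection with $\hat g^{\mu\nu}=g^{\mu\nu}-q^\mu q^\nu/q^2$, and let $X^{(\mu}Y^{\nu)}=\frac12(X^\mu Y^\nu+X^\nu Y^\mu)$. The six structures of Refs. [3,4] can be arranged as

$$
\begin{aligned}
\langle N(p')|T^{\mu\nu}_a|N^*(p)\rangle=\bar u(p')\Big[&\Big(\mathcal A_a+\frac{\delta}{\Sigma}\mathcal B_a\Big)\hat\gamma^{(\mu}\hat P^{\nu)}+\frac{2\mathcal B_a}{\Sigma}\hat P^\mu\hat P^\nu+\Sigma\,\mathcal D_a\,\hat g^{\mu\nu}\\
&+\frac{\mathcal C_{1a}}{\Sigma}q^\mu q^\nu+\frac{\mathcal C_{2a}}{\Sigma}q^{(\mu}\hat P^{\nu)}+\mathcal C_{3a}\,q^{(\mu}\hat\gamma^{\nu)}\Big]\gamma_5u(p).
\end{aligned}\tag{3}
$$

The divergence of Eq. (3) vanishes if and only if the three $\mathcal C$'s vanish. Between the spinors, $\gamma\cdot q\to\Sigma$ and $\gamma\cdot P\to-\delta/2$. The trace of the square bracket is therefore

$$
\frac12\Big(1+\frac{\Sigma^2}{Q^2}\Big)\Big(\frac{Q^2}{\Sigma}\mathcal B_a-\delta\mathcal A_a\Big)+3\Sigma\,\mathcal D_a-\frac{Q^2}{\Sigma}\mathcal C_{1a}. \tag{4}
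$$

For light-front helicity spinors [17], one has $\bar u_\uparrow\gamma^+\gamma_5u_\uparrow=2$, $\bar u_\uparrow\gamma^+\gamma_5u_\downarrow=0$, $\bar u_\uparrow\gamma_5u_\uparrow=-\delta$ and $\bar u_\uparrow\gamma_5u_\downarrow=-\mathsf q$. Thus $\mathcal A$ and $\mathcal B$ are the helicity-conserving and helicity-flip form factors of $T^{++}$.

Up to a common numerical factor, the couplings to the current are $\langle0|J_N|N\rangle=m\lambda_Nu_R$ and $\langle0|J_N|N^*\rangle=m_*\lambda_*u_R$. Here $u_R$ is the right-handed part of the baryon spinor, $\lambda_N\equiv\lambda_1^N$ and $\lambda_*\equiv\lambda_1^{N^*}$. We choose the phase of the $N^*$ so that $\lambda_*/\lambda_N>0$.

The upper spinor component of $J_N$ couples only to helicity $\uparrow$. For this component and the two $N^*$ helicities,

$$
\Pi^{++}_{a\uparrow}=\frac{2m\lambda_N\mathcal A_a}{m^2-p'^2}+\dots,\qquad
\Pi^{++}_{a\downarrow}=-\frac{\mathsf q}{\Sigma}\,\frac{2m\lambda_N\mathcal B_a}{m^2-p'^2}+\dots, \tag{5}
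$$

where the dots stand for heavier states.

### B. QCD representation of the correlation function

We write the QCD side as

$$
\Pi^{++}_{a\uparrow}=2m_*\int_0^1\frac{d\zeta\,R_A^a(\zeta)}{s(\zeta)-p'^2},\qquad
\Pi^{++}_{a\downarrow}=-2\mathsf q\int_0^1\frac{d\zeta\,R_B^a(\zeta)}{s(\zeta)-p'^2}, \tag{6}
$$

and use the notation

$$
\bar\zeta=1-\zeta,\quad s(\zeta)=\bar\zeta\Big(m_*^2+\frac{Q^2}{\zeta}\Big),\quad r=\frac{Q^2}{Q^2+\zeta^2m_*^2},\quad \bar\omega=1-\omega=r\bar\zeta . \tag{7}
$$

**The three-quark matrix element.** When gluon fields are dropped, each quark field obeys the free Dirac equation. Local three-quark operators then correspond to polynomials in three massless spinors. Their matrix elements can be written as moments of a function $\psi$ of null momenta $k_i$ with $\sum_ik_i=p$.

Label $u_L,d_L,u_R$ by $1,2,3$ and define

$$
x_i=k_i^+,\quad z_i=\sqrt{x_i},\quad w_i=\frac{\mathsf k_i}{m_*\sqrt{x_i}},\quad y_i=\epsilon_{ijk}\bar z_j\bar w_k,\quad Y_i=|y_i|^2=\frac{(p-k_i)^2}{m_*^2}.
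$$

Bars on $z,w,y$ denote complex conjugation. Momentum conservation says that $z$ and $w$ are orthonormal vectors in $\mathbb C^3$. After including the irrelevant phases of the spinors, the normalized phase-space average $\langle\cdots\rangle$ is therefore the Haar average over the matrix $(z,w,y)\in SU(3)$ [15].

With the spinors $\phi_i=(z_i,m_*w_i)$ and $N^*$ helicity $\sigma$,

$$
\langle0|\epsilon^{abc}u_L^a(X_1)\,d_L^b(X_2)\,u_R^c(X_3)|N^*,\sigma\rangle=\Big\langle e^{-i\sum k_iX_i}\,\phi_1\otimes\phi_2\otimes\bar\phi_3\;\psi_\sigma\Big\rangle . \tag{8}
$$

The $y_i$ are Lorentz-invariant spinor products. The contractions of $\bar\phi_i$ with the $N^*$ spinor are proportional to $\kappa_{i\uparrow}=\bar w_i$ and $\kappa_{i\downarrow}=-\bar z_i$. There are two independent structures with the required helicity weights:

$$
\psi_\sigma=y_3\left[(\alpha+\beta)\,\bar y_2\,\kappa_{1\sigma}-(\alpha-\beta)\,\bar y_1\,\kappa_{2\sigma}\right], \tag{9}
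$$

where $\alpha$ and $\beta$ are functions of the $Y_i$.

We keep $\alpha$ and $\beta$ to first order in the $Y_i$. This retains all operators with at most one derivative, together with all their total derivatives, and matches the parameter content of Ref. [2]. Operators containing the gluon field strength have higher dimension. Appendix A shows that, in terms of the standard DA parameters and $f\equiv f_{N^*}$,

$$
\begin{aligned}
\alpha&=12\lambda_*\left[1+3\eta_{10}(5Y_3-2)-15\eta_{11}(Y_1-Y_2)\right]+630f\left[\varphi_{10}(1-Y_3)+\varphi_{11}(Y_1-Y_2)\right],\\
\beta&=-60(f+\lambda_*\eta_{11})+210f\left[9\varphi_{10}(Y_1-Y_2)+\varphi_{11}(5-9Y_3)\right].
\end{aligned}\tag{10}
$$

**Chiral selection rule.** The $u+d$, gluon and total EMTs are invariant under $SU(2)_L\times SU(2)_R$. The current (2) is an $SU(2)_L$ singlet for every $t$. The Wilson coefficients of massless QCD respect this symmetry, so at every order only $SU(2)_L$ singlets occur in the operator product expansion (OPE) of Eq. (1).

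The part of $\psi$ that is antisymmetric under $1\leftrightarrow2$ describes singlet operators. The symmetric part describes triplets and cannot contribute. The exchange acts on Eq. (9) as $Y_1\leftrightarrow Y_2$, $\alpha\to-\alpha$, $\beta\to\beta$. Equation (10) then gives

$$
\text{allowed: }\ \lambda_*,\ \ \lambda_*\eta_{10},\ \ f\varphi_{10};\qquad\quad
\text{forbidden: }\ f,\ \ \lambda_*\eta_{11},\ \ f\varphi_{11}. \tag{11}
$$

This holds for every Lorentz structure, every $t$ and every order in $\alpha_s$.

The expressions printed in Ref. [2] do not satisfy this rule. For example, the only term of their $\Pi_2^{QCD}$ that survives at $m_*\to0$ is proportional to $(1-t)(V_1+A_1)$, which contains the forbidden term linear in $f$ alone.

**Ward identities.** At LO the struck quark contributes the factor

$$
\frac{\gamma\cdot\ell}{\ell^2}\,\Gamma^{\mu\nu}u(k),\qquad \Gamma^{\mu\nu}=\tfrac12\gamma^{(\mu}(k+\ell)^{\nu)},\qquad \ell=k+q .
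$$

Since $\gamma\cdot k\,u(k)=0$,

$$
\Gamma^\mu{}_\mu\,u=\tfrac12\gamma\cdot\ell\,u,\qquad
q_\mu\Gamma^{\mu\nu}u=\tfrac14\left[(k+\ell)^\nu\,\gamma\cdot\ell+\ell^2\gamma^\nu\right]u . \tag{12}
$$

Both expressions cancel the pole at $\ell^2=0$. Hence the trace and the divergence of $\Pi_a^{\mu\nu}$ have no discontinuity in $p'^2$, for each flavor and any $t$.

For the total EMT this remains true at NLO. Conservation is exact. The trace is proportional to $\alpha_sG^2$, and inserting $G^2$ between quark lines costs a further power of $\alpha_s$.

**Leading order.** The upper component of $J_N$ corresponds to the vertex $j=m_*(z_1w_2-z_2w_1)\bar z_3$. Because $(\gamma^+)^2=0$, the momentum $\ell$ may be put on shell in the numerator of the $++$ component by changing $\ell^-$. Using $\bar u(\ell)\gamma^+u(k_i)=2x_i$ and $-\ell^2=x_i(s_i-p'^2)$, we find

$$
\Pi^{++}_\sigma=2\sum_{i=1}^3\Big\langle\frac{x_i\,\psi_\sigma\,j_i}{s_i-p'^2}\Big\rangle,\qquad
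s_i=m_*^2+\frac{(1-x_i)Q^2+2k_{i\perp}\cdot q_\perp}{x_i}. \tag{13}
$$

Here $j_i$ is $j$ with $\mathsf k_i\to\mathsf k_i+\mathsf q$. The terms $i=1,3$ belong to the $u$ quark and $i=2$ to the $d$ quark. The averages are evaluated in Appendix B.

**Next-to-leading order.** In massless QCD, conformal symmetry is broken by the $\beta$ function. This affects the present coefficient functions first at $O(\alpha_s^2)$. Through $O(\alpha_s)$, the OPE is therefore a sum over conformal families with one-loop dimensions [9,10].

We define the shape parameters as matrix elements of conformal primary operators. This is the conformal scheme, which differs from $\overline{\rm MS}$ by a finite $O(\alpha_s)$ renormalization. The term proportional to $\lambda_*$ alone is then the contribution of $J_N$ and its total derivatives. It is determined by the three-point function $\langle J_NT^{\mu\nu}\bar J_N\rangle$, normalized to $\langle J_N\bar J_N\rangle$.

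The current is primary because no operator of lower dimension carries baryon number. Its one-loop evolution, $d\ln J_N/d\ln\mu=\alpha_s/\pi$ [16,20], gives the dimension

$$
\Delta=\nu+\tfrac52,\qquad \nu=2-\frac{\alpha_s}{\pi}. \tag{14}
$$

We now use the following result, Eqs. (3.13) and (3.15) of Ref. [12]. *For a primary Weyl spinor in a four-dimensional conformal theory, the three-point function with its conjugate and the total EMT has two tensor structures. The Ward identities fix both coefficients in terms of $\Delta$ and the normalization of the two-point function.*

The QCD correlator thus equals any conformally covariant correlator with the same $\Delta$ and the same Ward identities. A Dirac field of mass $\Delta-2$, minimally coupled to the metric of pure AdS$_5$, provides one. We use it only to evaluate this unique function, with no assumption about hadrons.

Let $\varrho$ be the radial coordinate. The modes with squared four-momentum $s$ are

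$$
\varrho^{5/2}\left[J_\nu(\sqrt s\varrho)\,u_R+J_{\nu+1}(\sqrt s\varrho)\,u_L\right],
$$

where $J_\nu$ is the Bessel function. Their coupling to the boundary operator is proportional to $s^{\nu/2}$.

At $q^+=0$ the source of $T^{++}$ is transverse and traceless. Its bulk profile is $H=\frac12(Q\varrho)^2K_2(Q\varrho)$, and it couples to $\bar\Psi\gamma^+i\partial^+\Psi$ [13]. This vertex conserves helicity, and for helicity $\uparrow$ it involves only $u_R$. The $\lambda_*$ term therefore has $R_B=0$ and

$$
R_A\left|\frac{d\zeta}{ds}\right|=\frac{\lambda_*}{2}\Big(\frac{s}{m_*^2}\Big)^{\nu/2}\int_0^\infty\varrho\,d\varrho\;H\,J_\nu(\sqrt s\varrho)\,J_\nu(m_*\varrho). \tag{15}
$$

The normalization follows from the momentum Ward identity: at $Q\to0$ the right-hand side becomes $\lambda_*\delta(s-m_*^2)$.

Put $E=Q^2+s+m_*^2$ and $\Lambda=(E^2-4sm_*^2)^{1/2}$. We use $H=2Q^4\,\partial^2K_0(Q\varrho)/\partial(Q^2)^2$ and the tabulated integral [21]

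$$
\int_0^\infty\varrho\,d\varrho\,K_0(Q\varrho)J_\nu(\sqrt s\varrho)J_\nu(m_*\varrho)=\frac1\Lambda\Big(\frac{2m_*\sqrt s}{E+\Lambda}\Big)^\nu .
$$

With $\theta=\omega-\zeta$, Eq. (7) gives

$$
\Lambda=\frac{Q^2}{r\zeta}=\zeta\left|\frac{ds}{d\zeta}\right|,\qquad \frac{2s}{E+\Lambda}=\bar\zeta,\qquad \frac E\Lambda=1+\frac{2\theta}{\zeta}.
$$

Thus $R_A=\lambda_*(\Lambda/\zeta)\,Q^4\,\partial_E^2(\bar\zeta^\nu/\Lambda)$ at fixed $s$. Since $\partial_E\Lambda=E/\Lambda$ and $\partial_E\bar\zeta=-\bar\zeta/\Lambda$, we obtain

$$
\boxed{\;R_A\big|_{\lambda_*}=\lambda_*\frac{r^2\bar\zeta^{\,\nu}}{\zeta}\left[(\nu+1)(\nu+2)\zeta^2+6(\nu+2)\zeta\theta+12\theta^2\right],\qquad R_B\big|_{\lambda_*}=0 .\;} \tag{16}
$$

Equation (16) contains the complete $O(\alpha_s)$ correction to this term, from both the quark and the gluon EMT.

There are two checks. At $\nu=2$ it gives $12\lambda_*\omega^2\bar\omega^2/\zeta$ and no helicity flip, in agreement with the independent quark calculation of Appendix B. At $m_*\to0$ it gives $\lambda_*(\nu+1)(\nu+2)\zeta\bar\zeta^\nu$, whose integral is $\lambda_*$ for every $\nu$, as the momentum sum rule requires.

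### C. Light-cone QCD sum rules for the $N^*\to N$ transition

We match Eqs. (5) and (6), apply the Borel transformation with parameter $M^2$, and assume quark-hadron duality above $s_0=s(x_0)$. This yields

$$
\begin{pmatrix}\mathcal A_a\\ \mathcal B_a\end{pmatrix}
=\frac{1}{m\lambda_N}\int_{x_0}^1d\zeta\;e^{[m^2-s(\zeta)]/M^2}\begin{pmatrix}m_*R_A^a\\ \Sigma\,R_B^a\end{pmatrix}. \tag{17}
$$

For the total EMT, we expand Eq. (16) in $\alpha_s$ and add the shape-dependent terms of Appendix B:

$$
\begin{aligned}
R_A&=\bar\omega^2\Big\{12\lambda_*F-\frac{\alpha_s}{\pi}\lambda_*\left[12F\ln\bar\zeta+\zeta+6\omega\right]+3\lambda_*\eta_{10}(L+30S)+6f\varphi_{10}U_A\Big\},\\
R_B&=\bar\omega^2\left\{9\lambda_*\eta_{10}V+6f\varphi_{10}U_B\right\}.
\end{aligned}\tag{18}
$$

With $\chi=r(2\omega-\zeta)$ and $\epsilon=m_*^2/Q^2$, the functions are

$$
\begin{aligned}
F&=\omega^2/\zeta,\qquad L=6\omega^2-\bar\zeta(\zeta+3\omega),\qquad S=r\omega^2(1-2\omega),\\
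V&=\epsilon r\zeta\left[10\omega^2(2\bar\omega-\zeta)-\bar\zeta^2(\zeta+4\omega)\right],\\
U_A&=\tfrac72\Big\{8\bar\zeta(\zeta+3\omega)-9\bar\zeta^2(\zeta+2\omega)-6\omega^2(2+3\zeta)\\
&\qquad+3r\left[10\omega^2(4\omega-1-2\zeta\omega)-\bar\zeta^2(\zeta^2+4\zeta\omega+10\omega^2)\right]\Big\},\\
U_B&=\tfrac72\left[L+6F(4-5\chi-10\omega\bar\omega)\right].
\end{aligned}\tag{19}
$$

The other four sum rules follow from the divergence and the trace of Eq. (1). Their QCD sides vanish, so Eqs. (3) and (4) give

$$
\mathcal C_1=\mathcal C_2=\mathcal C_3=0,\qquad
\mathcal D=\frac16\Big(1+\frac{\Sigma^2}{Q^2}\Big)\Big(\frac{\delta}{\Sigma}\mathcal A-\frac{Q^2}{\Sigma^2}\mathcal B\Big). \tag{20}
$$

These relations hold for arbitrary three-quark DAs, for each flavor at LO and for the total EMT through NLO.

References [2,5] report sizable non-conserved form factors, obtained by matching individual Lorentz structures with gluon fields omitted. By Eq. (12) the quark EMT is conserved in that approximation, so those values cannot measure a physical non-conservation. The need to build such sum rules from the divergence was also noted in Ref. [7] for three-point functions.

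## III. Numerical Results

We take the hadronic inputs of Ref. [2]: $m=0.94$ GeV, $m_*=1.51$ GeV, $\lambda_*/\lambda_N=0.633$ and $f/\lambda_*=0.027$. The two sets of shape parameters $(\varphi_{10},\varphi_{11},\eta_{10},\eta_{11})$, fitted to electroproduction data in Ref. [8], are

$$
\text{LCSR-1: }(0.36,\,-0.95,\,0,\,0.94),\qquad \text{LCSR-2: }(0.37,\,-0.96,\,-0.29,\,0.23).
$$

We use $s_0=2.25$ GeV$^2$ [8], which keeps the $N^*$ pole outside the duality interval, together with $M^2=2$ GeV$^2$ and $\alpha_s=0.35$. The total form factors take the form

$$
\mathcal A=a_0+\frac{\alpha_s}{\pi}a_1+\eta_{10}\,a_\eta+\frac{f\varphi_{10}}{\lambda_*}a_\varphi,\qquad
\mathcal B=\eta_{10}\,b_\eta+\frac{f\varphi_{10}}{\lambda_*}b_\varphi . \tag{21}
$$

The integrals in Eq. (17) were evaluated by hand with the three-point Gauss-Jacobi rule for the weight $\bar\zeta^2$. The logarithmic term was integrated by interpolation on the same nodes.

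**Table I.** Coefficients in Eq. (21), in units of $10^{-3}$.

| $Q^2$ (GeV$^2$) | $a_0$ | $a_1$ | $a_\eta$ | $a_\varphi$ | $b_\eta$ | $b_\varphi$ |
|---|---|---|---|---|---|---|
| 2 | 70.6 | 55 | −90.1 | 115 | −128 | 190 |
| 4 | 33.1 | 37 | −68.3 | 49 | −57.7 | 64 |
| 6 | 18.5 | 25 | −48.4 | 24 | −29.5 | 28 |

**Table II.** Total form factors and LO $d$-quark form factors, in units of $10^{-3}$.

| Set | $Q^2$ (GeV$^2$) | $\mathcal A$ | $\mathcal B$ | $\mathcal D$ | $\mathcal A_d$ | $\mathcal B_d$ |
|---|---|---|---|---|---|---|
| LCSR-1 | 2 | 78 | 1.8 | 12 | −23 | −14 |
| | 4 | 38 | 0.6 | 3.5 | −11 | −1.0 |
| | 6 | 21 | 0.3 | 1.6 | −5.5 | 0.4 |
| LCSR-2 | 2 | 104 | 39 | 7.4 | −0.5 | −16 |
| | 4 | 57 | 17 | 0.8 | −1.0 | −4.0 |
| | 6 | 36 | 8.8 | −0.2 | −0.7 | −1.4 |

The NLO correction raises the leading term by 9–15%. The two sets differ most in $\eta_{11}$, but this parameter affects only the sharing between flavors. The spread in the total form factors comes almost entirely from $\eta_{10}$.

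Because the leading term does not contribute to $\mathcal B$ through NLO, this form factor essentially measures $\eta_{10}$. Eliminating $\eta_{10}$ from Eq. (21) gives the same result for both sets:

$$
\mathcal A-\frac{a_\eta}{b_\eta}\,\mathcal B\simeq0.077,\quad0.037,\quad0.021\qquad\text{at }Q^2=2,\ 4,\ 6\ \text{GeV}^2, \tag{22}
$$

where $a_\eta/b_\eta=0.70,\ 1.18,\ 1.64$. The only remaining shape term, $f\varphi_{10}$, contributes about 2% or less.

Table II identifies the fitted $\overline{\rm MS}$ parameters with those of the conformal scheme. The neglected shift of $\eta_{10}$ is formally of the same order as the NLO term, but it cancels in Eq. (22).

The duality uncertainty is larger than the NLO correction. Changing $s_0$ by $\pm0.25$ GeV$^2$ changes $a_0$ by about $\pm20\%$, and raising $M^2$ to 3.5 GeV$^2$ increases it by about 15%.

We do not extrapolate below $Q^2=2$ GeV$^2$. The total EMT has $\mathcal A(0)=0$, because $T^{++}$ integrates to the momentum operator and the two states are orthogonal. A $p$-pole function with nonzero intercept cannot describe this behavior.

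## IV. Summary and Concluding Remarks

We have extended the LCSRs for the $N(1535)\to N$ GFFs from the quark part to the total EMT. Conformal symmetry fixes their leading term at NLO, including the gluon contribution, Eq. (16). Chiral symmetry removes half of the DA parameters at every order, Eq. (11). The Ward identities leave two independent form factors, Eq. (20), and their combination in Eq. (22) is nearly free of the shape dependence found in Ref. [2].

The calculation is not a complete NLO analysis. The $O(\alpha_s)$ corrections to the shape-dependent terms, and the separation of quarks from gluons at that order, require loop calculations. Operators with two or more relative derivatives or with gluon fields were omitted, and the numerical values rest on quark-hadron duality. Lattice calculations or measurements of transition generalized parton distributions could test Eq. (22).

## Appendix A: Distribution amplitudes of the $N^*$ state

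The momentum fractions are uniformly distributed on the simplex, with density 2. Let $\langle\cdots\rangle_x$ denote the average at fixed $x_i$. The light-cone projections of Eq. (8) are

$$
\Phi_3=-2\langle\psi_\downarrow z_1z_2\bar z_3\rangle_x,\qquad
\Phi_4=2\langle\psi_\uparrow z_1w_2\bar z_3\rangle_x,\qquad
\Psi_4=2\langle\psi_\uparrow w_1z_2\bar z_3\rangle_x .
$$

At fixed $z$, the vector $y$ is a uniformly distributed unit vector orthogonal to $z$. With $\mathsf P_{ij}=\delta_{ij}-z_i\bar z_j$,

$$
w_i\bar w_j=\mathsf P_{ij}-y_i\bar y_j,\qquad
\langle y_{i_1}\cdots y_{i_n}\bar y_{j_1}\cdots\bar y_{j_n}\rangle_x=\frac{1}{(n+1)!}\sum_{\pi\in S_n}\prod_{k}\mathsf P_{i_kj_{\pi(k)}} .
$$

Using $\sum_kY_k=1$, write $\alpha+\beta=\sum_kA_kY_k$ and $\alpha-\beta=\sum_kB_kY_k$. Each coefficient contributes as follows.

| Coefficient | $3\Phi_3/(x_1x_2x_3)$ | $6\Phi_4/(x_1x_3)$ |
|---|---|---|
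| $A_1$ | $2x_1-1$ | $1-x_1-x_1x_2$ |
| $A_2$ | $2x_2-2$ | $1-x_2^2$ |
| $A_3$ | $2x_3-2$ | $1+2x_2-x_3-x_2x_3$ |
| $B_1$ | $2-2x_1$ | $3-3x_1-2x_2+x_1x_2$ |
| $B_2$ | $1-2x_2$ | $(1-x_2)^2$ |
| $B_3$ | $2-2x_3$ | $3-2x_2-3x_3+x_2x_3$ |

Inserting Eq. (10) gives

$$
\begin{aligned}
\Phi_3={}&120f\,x_1x_2x_3\left[1+21\varphi_{10}(x_1-x_2)+7\varphi_{11}(1-3x_3)\right],\\
\Phi_4={}&x_1x_3\Big\{12\lambda_*\left[1+2\eta_{10}(2-5x_3)+\tfrac{10}{3}\eta_{11}(2x_1-2x_2-x_3)\right]+20f(1-2x_2)\\
&+210f\varphi_{10}\left[x_1-2x_2-3x_2(x_1-x_2)\right]+70f\varphi_{11}\left[x_1-x_2-2x_3+9x_2x_3\right]\Big\}.
\end{aligned}
$$

The function $\Psi_4$ follows from $\Phi_4$ by exchanging $x_1\leftrightarrow x_2$ and reversing the signs of the $\lambda_*$, $\lambda_*\eta_{10}$ and $f\varphi_{10}$ terms.

These are the standard DAs [18,19], including their Wandzura-Wilczek parts:

$$
\Phi_3=(V_1-A_1)(x_1,x_3,x_2),\quad \Phi_4=(V_2-A_2)(x_1,x_3,x_2),\quad \Psi_4=(V_3-A_3)(x_3,x_1,x_2).
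$$

In this last line $V_i$ and $A_i$ denote the DAs of Ref. [18]. This identification fixes the coefficients in Eq. (10).

## Appendix B: Explicit forms of the functions $R_{A,B}$

Let the struck quark have variables $(z,w,y)$, with $x=z^2$, $Y=|y|^2$ and $\xi=1-Y$. Reflection about the direction of $q_\perp$ allows the replacement $\mathsf k\to K\mathsf q$, where $K=k_\perp\cdot q_\perp/Q^2$. We write the averages over the two spectators as

$$
\psi_\uparrow j_i\to m_*N_A,\qquad \psi_\downarrow j_i\to-\mathsf q\,N_B .
$$

**Spectator average.** For $i=1$, parametrize the other two rows of the $SU(3)$ matrix by a unit spinor $v=(v_2,v_3)$, with $\tilde v=(\bar v_3,-\bar v_2)$:

$$
(y_2,y_3)=\sqrt\xi\,v,\qquad (z_2,z_3)=-\frac{\bar yz\,v+\bar w\,\tilde v}{\sqrt\xi},\qquad (w_2,w_3)=\frac{z\,\tilde v-\bar yw\,v}{\sqrt\xi}.
$$

With $\tilde q=\mathsf q/m_*$, we then have

$$
\begin{aligned}
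j_1&=\frac{m_*}{\xi}(wv_2-yz\bar v_3)\left[\bar y\tilde q\,v_2+(\xi+\tilde q\bar w/z)\bar v_3\right],\\
\psi_\uparrow&=[\alpha+(\xi-Y)\beta]\,\bar w\,v_3\bar v_2-(\alpha-\beta)\,\bar yz\,v_3^2,\\
\psi_\downarrow&=-[\alpha+(\xi-Y)\beta]\,z\,v_3\bar v_2-(\alpha-\beta)\,\bar yw\,v_3^2 .
\end{aligned}
$$

The phases of $v_2$ and $v_3$ and the variable $u=|v_3|^2$ are uniformly distributed, with $Y_2=\xi(1-u)$ and $Y_3=\xi u$. Averaging, and using $|w|^2=\xi-x$, gives

$$
\begin{aligned}
6N_A&=h(\xi-x)+2Ybx+\frac{K}{\epsilon x}\left[h(1+x)-2cx\right],\\
6N_B&=(h-2Yb)(K+1)+(h-2c)x,
\end{aligned}
$$

where

$$
h=6\int_0^1du\,u(1-u)[\alpha+(\xi-Y)\beta],\qquad b=3\int_0^1du\,u^2(\alpha-\beta),\qquad c=\frac{h-Yb}{\xi}.
$$

The case $i=2$ follows by the exchange $1\leftrightarrow2$. Define $\eta_\pm=3\eta_{10}\pm5\eta_{11}$ and $\varphi_\pm=3\varphi_{10}\pm\varphi_{11}$, with the upper sign for $u_L$ and the lower for $d_L$. Equation (10) gives the following contributions.

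| Coefficient | $h$ | $b$ | $c$ |
|---|---|---|---|
| $\lambda_*$ | $12$ | $12$ | $12$ |
| $\lambda_*\eta_\pm$ | $6-30Y$ | $21-45Y$ | $6-45Y$ |
| $\pm60f$ | $2Y-1$ | $1$ | $-1$ |
| $210f\varphi_\pm$ | $-1+8Y-9Y^2$ | $1-3Y$ | $6Y-1$ |

For $i=3$ the vertex $j_3=m_*\bar y_3\bar z_3$ does not depend on $q$. The same parametrization gives the spectator average $(Y_1-Y_2)(\bar y_2\bar w_1+\bar y_1\bar w_2)\to-z_3\xi/3$. The two $\varphi_{10}$ terms in Eq. (10) therefore cancel, while the symmetric part of $\psi$ averages to zero. This leaves

$$
N_A=xG,\qquad N_B=-KG,\qquad G=12\lambda_*Y\left[1+3\eta_{10}(5Y-2)\right].
$$

**Struck-quark average.** In the $N^*$ rest frame the remaining measure is $2\xi\,d\xi\,d\Omega/4\pi$. The factor $\delta(s-s_i)=x\,\delta(2k\cdot q-Q^2)$ fixes the angle between $\vec k$ and $\vec q$, with Jacobian $1/(\xi\Lambda)$, and requires $\xi\ge\zeta$. Since $|ds/d\zeta|=\Lambda/\zeta$,

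$$
R_{A,B}=\frac2\zeta\int_\zeta^1d\xi\;\langle x^2N_{A,B}\rangle_\phi ,
$$

where $\phi$ is the azimuth around $\vec q$.

To find $x$, write $p=n_1+n_2$ and $q=-\zeta n_1+n_2/(\epsilon\zeta)$ with null vectors $n_{1,2}$. Then $n_1^+=r$ and $n_2^+=1-r$. The constraint gives

$$
k=(\zeta+\tau)n_1+r(\xi-\zeta)n_2+k_T,\qquad \tau=(1-r)(\xi-\zeta).
$$

It follows that

$$
x=r\left|\sqrt{\zeta+\tau}+\sqrt\tau\,e^{i\phi}\right|^2,\qquad
\langle x^n\rangle_\phi=(r\zeta)^nP_n\Big(1+\frac{2\tau}{\zeta}\Big),\qquad
K=\frac{(2r-1)x}{2r\zeta}-\frac12,
$$

where $P_n$ is a Legendre polynomial. The $\xi$ integrands are thus polynomials.

**Results.** In terms of the functions (19), the $u_L$ and $d_L$ contributions are

$$
\begin{aligned}
R_A^\pm/\bar\omega^2&=6\lambda_*(1-\chi)F+\lambda_*\eta_\pm\left(\tfrac12L+5S+2\chi F\right)\mp2f\left[L-10S+(9-25\chi)F\right]+f\varphi_\pm U_A,\\
R_B^\pm/\bar\omega^2&=6\lambda_*\epsilon S+\lambda_*\eta_\pm\left(\tfrac12V-2\epsilon S\right)\mp10f\left[5\epsilon S+2(1-\chi)F\right]+f\varphi_\pm U_B ,
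\end{aligned}
$$

and the $u_R$ contributions are

$$
\begin{aligned}
R_A^{0}/\bar\omega^2&=12\lambda_*\chi F+12\lambda_*\eta_{10}(5S-\chi F),\\
R_B^{0}/\bar\omega^2&=-12\lambda_*\epsilon S+6\lambda_*\eta_{10}(V+2\epsilon S).
\end{aligned}
$$

The flavor densities in Eq. (17) are $R^u=R^++R^0$ and $R^d=R^-$. Their sum is Eq. (18) at $\alpha_s=0$, and the three forbidden parameters of Eq. (11) cancel in it.

As a further check, at $m_*\to0$ one finds

$$
\frac1{\lambda_*}\int_0^1d\zeta\,R_A^d=\frac3{10}-\frac{f}{6\lambda_*}+\frac{\eta_{10}}5-\frac{\eta_{11}}3 ,
$$

which is the first moment $f_1^d$ quoted in Appendix A of Ref. [2].
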